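\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Rationality and Quasi-Regular Approximation of CYT and SKT Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55; 53C25; 53D18; 32J17}

\begin{abstract}
A compact non-K\"ahler Hermitian manifold $(M,I,g)$ which is both Calabi--Yau with torsion (CYT) and strong K\"ahler with torsion (SKT) carries a canonical holomorphic vector field $V$. It is called quasi-regular if $V$ and $IV$ generate an action of an elliptic curve. We show that $IV$ is determined by linear algebra over the field of periods of the torsion form. If the torsion class is rational, then in every dimension the orbits of $IV$ are closed, and $(I,g)$ has arbitrarily small quasi-regular CYT and SKT deformations with the same torsion class. We also prove that every non-K\"ahler CYT and SKT structure on a compact threefold with $b_1=0$, whatever its torsion class, is a smooth limit of quasi-regular ones. The corresponding statement for Sasaki--Einstein manifolds is false.
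\end{abstract}

\maketitle

\section{Introduction}

Let $(M,I,g)$ be a Hermitian manifold of complex dimension $n$, with fundamental form $F=g(I\cdot,\cdot)$. Its Bismut connection is the metric connection whose torsion is the $3$-form
\[
H(X,Y,Z)=dF(IX,IY,IZ),
\]
and it preserves $I$. The structure is SKT, or pluriclosed, if $dH=0$. It is CYT if the restricted holonomy of the Bismut connection lies in ${\rm SU}(n)$. Structures with both properties, also called Bismut Hermitian--Einstein, are the pluriclosed analogues of K\"ahler Ricci-flat metrics and are stationary for the pluriclosed flow \cite{GJS,GS}.

The classical examples are the even-dimensional compact Lie groups, which are Bismut flat. Fino and Grantcharov \cite{FG} proved that on a compact semi-simple Lie group with a Samelson complex structure there are no other examples invariant under left translations and under the right action of the maximal torus. Their proof uses three facts: the group is a torus bundle over a flag manifold, the SKT condition ties the metric on the fibre to the Killing form, and the CYT condition is an equation involving the sum of the positive roots. Further rigidity theorems appear in \cite{ABLS,BFG,Stab}. Non-trivial compact examples have recently been found in complex dimension three \cite{ALL,ALLR,PR}, and the possible topologies are studied in \cite{St}.

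Every compact non-K\"ahler CYT and SKT manifold has a canonical Bismut-parallel holomorphic vector field $V$ \cite{GJS,SU}. The structure is \emph{quasi-regular} if $V$ and $IV$ generate an action of a compact $2$-torus, so that $M$ is a Seifert elliptic bundle over a complex orbifold. Otherwise it is \emph{irregular}. The general theory of Apostolov, Lahdili and Lee \cite{ALL} and the gluing construction of \cite{ALLR} take place on the quotient orbifold, and so require quasi-regularity.

It is therefore natural to ask how much is lost by this assumption. In Sasaki--Einstein geometry whole components of the moduli space are lost. The irregular metrics of \cite{GMSW} have irrational normalized volume, and so cannot be approximated by quasi-regular Sasaki--Einstein metrics.

In this paper we show that CYT and SKT geometry behaves differently, by finding versions of the three facts above on an arbitrary compact manifold. The Killing form is replaced by a non-degenerate quadratic form $q$, computed from the periods of $H$. The sum of the positive roots is replaced by the weight $\chi$ of a maximal torus of symmetries on the canonical bundle. We prove that $-IV$ is the $q$-dual of $\chi$ (Theorem~\ref{strange}). Call the torsion class \emph{rational} if $[H]$ is a real multiple of a class in $H^3(M,\Q)$. Up to scale this is the flux quantization condition of string theory, and it is automatic if $b_3(M)=1$. For a rational torsion class the orbits of $IV$ are closed, and the structure has arbitrarily small quasi-regular CYT and SKT deformations (Theorem~\ref{rational}). Finally, on a threefold with $b_1=0$ we show that \emph{every} non-K\"ahler CYT and SKT structure is a smooth limit of quasi-regular ones (Theorem~\ref{three}). In particular, such a threefold has arbitrarily small deformations which are Seifert elliptic bundles over projective surfaces. We do not solve the existence problem for these metrics. For irrational torsion classes we leave the approximation problem open when $n\ge4$ or $b_1>0$.

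Several ideas come from physics. Lemma~\ref{split} is a geometric form of the splitting of a conserved current into chiral parts. Theorem~\ref{strange} is an analogue of $c$-extremization \cite{BB,CGMS}. The deformations of Section~4 are a version of the ${\rm O}(d,d)$ transformations of \cite{HS}, written with Courant algebroids in the spirit of \cite{CG}; see \cite{Cu} for related results on T-duality.

\section{Preliminaries on CYT and SKT metrics}

All manifolds are connected. We write $d^c=i(\bar\partial-\partial)$, so that $H=-d^cF$, and we define the Lee form by $dF^{n-1}=\theta\wedge F^{n-1}$. Let $\nabla$ be the Levi-Civita connection and put
\[
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).
\]
Then $\nabla^+$ is the Bismut connection. Separating symmetric and skew parts gives
\begin{equation}\label{par}
\nabla^\pm X=0\iff X\text{ is Killing and }dX^\flat=\pm\iota_XH .
\end{equation}
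Such a field satisfies $\mathcal L_X=\nabla^\mp_X$ on tensors, and it preserves $H$ if $dH=0$. In particular, a $\nabla^-$-parallel field preserves every $\nabla^+$-parallel tensor, and so is holomorphic.

We use the following known result; see \cite[Proposition~2.6]{GJS} and \cite{ABLS,SU}. On a compact CYT and SKT manifold there is a function $f$ such that
\begin{equation}\label{sol}
{\rm Ric}+\nabla^2f=\tfrac14H^2,\qquad \delta(e^{-f}H)=0,
\end{equation}
where $H^2_{ab}=H_{aij}H_{bij}$, and such that $V=(\theta-df)^\sharp$ is $\nabla^+$-parallel and holomorphic. Either \eqref{sol} or the equation $\nabla^+V=0$ determines $f$ up to a constant. Hence $f$ is preserved by every Killing field which preserves $H$. We set
\[
R=-IV,\qquad m=e^{-f}\,{\rm vol}_g,\qquad \lambda=|V|^2,
\]
and normalize $f$ by $\int m=1$. Divergences and adjoints are taken with respect to $m$ from now on. The SKT identity $\frac16|H|^2=|\theta|^2+\delta\theta$ of \cite{AI} gives $\lambda=\frac16\int|H|^2m$. Thus $V\ne0$ exactly when $g$ is not K\"ahler. By \eqref{sol}, $\lambda$ is also Perelman's invariant of $(g,H)$, as defined in \cite{GS}.

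We next recall the description of SKT structures by Courant algebroids \cite{Ca,GS}. Fix a closed $3$-form $H$. The bundle $E=TM\oplus T^*M$ has the projection $\pi$ to $TM$, and
\begin{gather*}
\la X+\xi,Y+\eta\ra=\tfrac12(\xi(Y)+\eta(X)),\\
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH .
\end{gather*}
The operator $[a,\cdot\,]$ is a derivation of both operations, covering $\pi a$, and $[a,b]+[b,a]=2d\la a,b\ra$. If $x=X+\xi$ and $d\xi=\iota_XH$, then $[x,\cdot\,]=\mathcal L_X$.

Call a rank $n$ subbundle $L\subset E\otimes\C$ \emph{positive} if it is isotropic and $\la z,\bar z\ra>0$ for $0\ne z\in L$. Let $C_+=(L\oplus\bar L)\cap E$ and $C_-=C_+^\perp$. There are a metric $g$ and a $2$-form $b$ such that $C_\pm$ consists of the elements $X^\pm=X+\iota_Xb\pm X^\flat$. Moreover, $\pi L$ is the $(1,0)$-bundle of an orthogonal almost complex structure $I$. The connections with torsion $\pm(H+db)$ are given by
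\begin{equation}\label{conn}
(\nabla^\pm_XY)^\pm=[X^\mp,Y^\pm]_\pm,
\end{equation}
where the subscript denotes projection to $C_\pm$. For $Z,W$ of type $(1,0)$ we have $\la[Z^+,W^+],X^-\ra=g(\nabla^+_XZ,W)$. Hence $L$ is involutive if and only if $\nabla^+I=0$ and $I$ is integrable. In that case $(I,g)$ is SKT with torsion $H+db$.

Let $L$ be positive, and let $z_j=Z_j^+$ be a local frame with $\la z_j,\bar z_k\ra=\delta_{jk}$. Given a volume form $m$, define a real $1$-form $\sigma$ and a real section $\mu$ of $E$ by
\[
i\sigma=\sum_jg(\nabla^+Z_j,\bar Z_j),\qquad
\mu=-i\sum_j\big([z_j,\bar z_j]+(\dv Z_j)\bar z_j-(\dv\bar Z_j)z_j\big).
\]
A similar section is used in \cite{ADG}. The form $d\sigma$ is globally defined. For involutive $L$ it is the Bismut Ricci form up to sign, so the CYT condition reads $d\sigma=0$.

\begin{Lemma}\label{mu}
We have $\mu-2\sigma\in C_+$. If $L$ is involutive and $m=e^{-f}{\rm vol}_g$ for some function $f$, then $\pi\mu=I(\theta-df)^\sharp$. In particular, on a compact CYT and SKT manifold $\mu=2\sigma-R^+$.
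\end{Lemma}

\begin{proof}
For a section $c$ of $C_-$, \eqref{conn} gives
\[
i\sigma(\pi c)=\sum\la[c,z_j],\bar z_j\ra=\sum\la c,[z_j,\bar z_j]\ra=i\la\mu,c\ra .
\]
This is the first claim. Let $\Pi=-i\sum Z_j\wedge\bar Z_j$. Cartan's formula gives $d\iota_\Pi m=-\iota_{\pi\mu}m$. On the other hand $\iota_\Pi m=e^{-f}F^{n-1}/(n-1)!$. Its differential is $(\theta-df)\wedge\iota_\Pi m=\iota_Ym$, where $IY=(\theta-df)^\sharp$.
\end{proof}

\section{Killing fields and the canonical vector field}

In this section and the next, $(M,I,g)$ is a compact non-K\"ahler CYT and SKT manifold. We first show that a large class of Killing fields comes from parallel fields.

\begin{Lemma}\label{split}
Let $X$ be a Killing field with $\iota_XH=d\xi$, where $\dv\xi^\sharp=0$. Then $X_\pm=\frac12(X\pm\xi^\sharp)$ is $\nabla^\pm$-parallel.
\end{Lemma}

\begin{proof}
The field $X$ preserves $H$, hence $f$, so $\dv X_\pm=0$. Moreover
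\begin{equation}\label{kill}
g(\nabla^+_YX_+,Z)+g(\nabla^-_ZX_-,Y)=\tfrac12(\mathcal L_Xg+d\xi-\iota_XH)(Y,Z)=0 .
\end{equation}
For arbitrary vector fields $Y,Z$ we have, in an orthonormal frame,
\[
(\nabla^+_iY)_j(\nabla^-_jZ)_i=\nabla_iY_j\nabla_jZ_i-\tfrac12H_{jab}\nabla_j(Y_aZ_b)+\tfrac14H^2(Y,Z).
\]
Integrate against $m$. The first term contributes $\int\big(\dv Y\dv Z-({\rm Ric}+\nabla^2f)(Y,Z)\big)m$. By \eqref{sol}, the second contributes zero and the total is $\int\dv Y\dv Z\;m$. Taking $Y=X_+$ and $Z=X_-$, and using \eqref{kill}, we get $\nabla^+X_+=0=\nabla^-X_-$.
\end{proof}

Fix a maximal torus $T$ of the group of holomorphic isometries, with Lie algebra $\ft$. The \emph{lattice} of $\ft$ consists of the fields whose flow is $2\pi$-periodic, and rationality in $\ft$ refers to this lattice. By maximality, every $T$-invariant holomorphic Killing field lies in $\ft$. In particular $V,R\in\ft$. Put
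\[
\fa=\{X\in\ft:\iota_XH\text{ is exact}\},\qquad \fa_\pm=\{X\in\ft:\nabla^\pm X=0\},\qquad \fp=\fa_+\cap\fa_- .
\]
For $X\in\fa$, choose the primitive $\xi$ invariant and divergence free. Then the fields $X_\pm$ are invariant. They are holomorphic, since $X$ and $X_-$ are. Hence $\fa=\fa_++\fa_-$. The same argument with $X=0$ shows that every class in $H^1(M,\R)$ is represented by an element of $\fp^\flat$.

Let $\ft_0$ be the kernel of $\ft=H_1(T,\R)\to H_1(M,\R)$. It is a rational subspace, and it consists of the fields in $\ft$ orthogonal to $\fp$. On $\fa_0=\fa\cap\ft_0$ define
\[
q(X)=\xi(X),\qquad\text{where $\xi$ is invariant and }d\xi=\iota_XH .
\]
This function is constant on $M$, since $d(\xi(X))=-\iota_X\iota_XH=0$. It does not depend on $\xi$, since $X\in\ft_0$. Subtracting from $X_\pm$ their components in $\fp$, which are opposite, we find
\begin{equation}\label{q}
\fa_0=(\fa_+\cap\ft_0)\oplus(\fa_-\cap\ft_0),\qquad q(X_++X_-)=|X_+|^2-|X_-|^2 .
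\end{equation}
Thus $q$ is non-degenerate.

Let $\Omega$ be a local non-zero $\nabla^+$-parallel $(n,0)$-form. For $X\in\ft$ the form $\mathcal L_X\Omega$ is also parallel. So $\mathcal L_X\Omega=i\chi(X)\Omega$ for some $\chi\in\ft^*$, independent of $\Omega$.

\begin{Lemma}\label{chi}
For $X_\pm\in\fa_\pm$ we have $\chi(X_++X_-)=g(R,X_+)$.
\end{Lemma}

\begin{proof}
We have $\mathcal L_{X_-}\Omega=\nabla^+_{X_-}\Omega=0$. For $X\in\fa_+$ we have $\mathcal L_X\Omega=(\nabla^-_X-\nabla^+_X)\Omega$. In an orthonormal frame $(e_j,Ie_j)$ this gives
\begin{equation}\label{trace}
\chi(X)=\sum_jH(X,e_j,Ie_j)=\theta(IX)=g(V,IX)+df(IX).
\end{equation}
The field $IX$ is $\nabla^+$-parallel, so it preserves $f$, and $\chi(X)=g(R,X)$.
\end{proof}

\begin{Theorem}\label{strange}
Let $(M,I,g)$ be a compact non-K\"ahler CYT and SKT manifold. Let $\mathbb F\subset\R$ be the field generated by the numbers $\frac1{4\pi^2}\int_CH$, for $C\in H_3(M,\mathbb Z)$.
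\begin{enumerate}
\item[$(i)$] The field $R$ is the unique critical point of $2\chi-q$ on $\fa_0$, and the critical value is $\lambda$.
\item[$(ii)$] The subspace $\fa$ and the vector $R$ are defined over $\mathbb F$, and $\lambda\in\mathbb F$.
\item[$(iii)$] If the torsion class is rational, then $R$ generates a circle action.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $Z\in\fp$, Lemma~\ref{chi} gives both $\chi(Z)=0$ and $\chi(Z)=g(R,Z)$. Hence $R\in\fa_+\cap\ft_0$. By \eqref{q} and the same lemma, $q(R,\cdot\,)=\chi$ on $\fa_0$ and $q(R)=\lambda$. This proves $(i)$.

For $(ii)$ it now suffices to show that $\fa$, $q$ and $\chi|_{\ft_0}$ are defined over $\mathbb F$. Let $Y$ be a lattice vector and $\Sigma$ an integral $2$-chain, and let $Y\cdot\Sigma$ be the $3$-chain swept out by $\Sigma$ under the flow of $Y$ in time $2\pi$. Then
\[
\int_{Y\cdot\Sigma}H=2\pi\int_\Sigma\iota_YH .
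\]
Applied to cycles $\Sigma$, this shows that $\fa$ is given by linear equations over $\mathbb F$.

Let $Y_1,\dots,Y_d$ be a basis of the lattice of $\ft_0$, and let $\gamma_i$ be their orbits through one point. There are an integer $N>0$ and integral chains $\Sigma_i$ with $\partial\Sigma_i=N\gamma_i$. For $X=\sum a_iY_i\in\fa_0$, Stokes' theorem gives
\[
4\pi^2Nq(X)=2\pi\sum_ia_i\int_{\Sigma_i}\iota_XH=\frac12\sum_{i,j}a_ia_j\int_{Y_j\cdot\Sigma_i+Y_i\cdot\Sigma_j}H .
\]
The boundary of $Y_j\cdot\Sigma_i+Y_i\cdot\Sigma_j$ lies in an orbit of the torus generated by $Y_i$ and $Y_j$. It bounds in that orbit, because the Pontryagin product of $1$-cycles in a torus is skew-symmetric. The orbit has dimension at most two, so $H$ vanishes on it. Hence each integral in the last sum is a period of $H$, and $q$ is defined over $\mathbb F$.

Finally, $\nabla^+$ is flat on the canonical bundle, and its holonomy along $\gamma_i$ is $e^{\pm2\pi i\chi(Y_i)}$. Since $N\gamma_i$ is a boundary, $N\chi(Y_i)\in\mathbb Z$. This proves $(ii)$. For $(iii)$, rescale $g$ so that $\mathbb F=\Q$.
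\end{proof}

\begin{Example}
Let $G$ be a compact semi-simple Lie group with a bi-invariant metric and a compatible Samelson complex structure. Then $\fa_+$ is the Cartan subalgebra defining $I$, viewed as a space of left-invariant fields. On it, $i\chi$ is the sum $2\varrho$ of the positive roots, up to sign. So $\lambda=|2\varrho|^2$. If $g$ is minus the Killing form, then $|H|^2=\dim G$, and we recover the formula $|\varrho|^2=\dim G/24$ of Freudenthal and de Vries.

For $G=S^3\times S^3$ with radii $a$ and $b$, the periods of $H$ are generated by $4\pi^2a^2$ and $4\pi^2b^2$. The field $R$ is proportional to $a^{-2}Y_1+b^{-2}Y_2$, where $Y_1$ and $Y_2$ are the Hopf fields. Thus the rationality assumption in $(iii)$ cannot be dropped.
\end{Example}

\section{Torus-invariant deformations}

Theorem~\ref{strange} does not force the orbits of $V$ to close up. We now show that $V$ can be moved while $R$ stays fixed. Consider the finite-dimensional space of sections of $E$
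\[
A=\{X^++Y^-: X\in\fa_+,\ Y\in\fa_-\}.
\]
The pairing on $A$ is constant and non-degenerate, and $\pi A=\fa$. By \eqref{par}, $[x,\cdot\,]=\mathcal L_{\pi x}$ for $x\in A$. We extend each $O\in{\rm O}(A)$ to an orthogonal, $T$-invariant automorphism of $E$, acting as the identity on the subbundle $A^\perp$. Write $r=R^+$ and $v=V^+$. For $K\in\fa_-$ define $B_K\in\mathfrak{so}(A)$ by
\begin{equation}\label{boost}
B_Kx=\frac{\la x,r\ra K^--\la x,K^-\ra r}{\la r,r\ra}.
\end{equation}

\begin{Proposition}\label{tilt}
Let $L=(T^{1,0}M)^+$ and $O\in{\rm O}(A)$.
\begin{enumerate}
\item[$(i)$] The bundle $OL$ defines a $T$-invariant SKT structure with torsion class $[H]$. For $X\in\fa_+$, the field $\pi OX^+$ is parallel for its Bismut connection.
\item[$(ii)$] If $Or=r$, this structure is CYT and non-K\"ahler, and its canonical fields are $R'=R$ and $V'=\pi Ov$.
\item[$(iii)$] Along the path $\exp(\tau B_K)L$ we have $\frac{d}{d\tau}\big|_0d\sigma_\tau=-dK^\flat$.
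\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(x_i)$ be a basis of $A$. Write two invariant local sections of $E$ as $a=a_0+\sum\varphi_ix_i$ and $b=b_0+\sum\psi_ix_i$, with $a_0,b_0\perp A$. The functions $\varphi_i,\psi_i$ are invariant, and $x_i$ commutes on both sides with $a_0$, $b_0$ and $x_j$. Therefore
\[
[a,b]=[a_0,b_0]+\sum_i\big(d\psi_i(\pi a_0)-d\varphi_i(\pi b_0)\big)x_i+2\sum_{i,j}\la x_i,x_j\ra\psi_j\,d\varphi_i .
\]
The last term lies in $A^\perp$. So does the first, because $\la[a_0,b_0],x_i\ra=-\la b_0,[a_0,x_i]\ra=0$. It follows that $O[a,b]=[Oa,Ob]$.

We may work on the open dense set where $T$ acts freely, with an invariant local frame $(z_j)$ of $L$. The identity just proved shows that the positive subbundle $OL$ is involutive. If $X\in\fa_+$, then $[OX^+,\cdot\,]$ is a Lie derivative along $\ft$, so it preserves $OC_-$. By \eqref{conn}, the field $\pi OX^+$ is parallel. This proves $(i)$.

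Let $\sigma'$ and $\mu'$ be associated with the frame $(Oz_j)$ and the same volume form $m$. The field $\pi Oz_j-\pi z_j$ is a combination of elements of $\ft$ with invariant coefficients, so it is divergence free. Hence $\mu'=O\mu$. Differentiating $\Omega(Z_1,\dots,Z_n)$ along $X\in\ft$ gives $\sigma(X)=\chi(X)$. By Lemmas~\ref{mu} and~\ref{chi},
\[
\la\mu,x\ra=\chi(\pi x)-\la r,x\ra=0,\qquad x\in A .
\]
Thus $\mu'=\mu=2\sigma-r$. Applying Lemma~\ref{mu} to $OL$, we obtain
\begin{equation}\label{sigma}
(\sigma'-\sigma)(\pi Oc)=-\la O^{-1}r,c\ra,\qquad c\in C_- .
\end{equation}
Since $B_Kr=K^-$ and $\la K^-,Y^-\ra=-g(K,Y)$, this gives $(iii)$.

If $Or=r$, then \eqref{sigma} gives $\sigma'=\sigma$, so the new structure $(I',g')$ is CYT. Write $m=e^{-f'}{\rm vol}_{g'}$. Since $\pi\mu'=-R$, Lemma~\ref{mu} gives $(\theta'-df')^\sharp=I'R$. This field is parallel by $(i)$, so it is the canonical field $V'$, and it is non-zero. Finally $r-iOv=O(r-iv)\in OL$, which means that $I'R=\pi Ov$.
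\end{proof}

\begin{Theorem}\label{rational}
Let $(M,I,g)$ be a compact non-K\"ahler CYT and SKT manifold with rational torsion class. Then $(I,g)$ belongs to a connected smooth family of CYT and SKT structures with the same torsion class, in which it is a $C^\infty$-limit of quasi-regular ones.
\end{Theorem}

\begin{proof}
After rescaling, $\fa$ and $R$ are rational by Theorem~\ref{strange}. Let $A'$ be the orthogonal complement of $r$ in $A$. It is non-degenerate and contains $v$. The family is given by Proposition~\ref{tilt}$(ii)$, for $O$ in the identity component of ${\rm O}(A')$.

The map $A'\to\fa/\R R$ induced by $\pi$ is onto, hence open, and it does not vanish at $v$. So there are vectors $w\in A'$, arbitrarily close to $v$, whose images span rational lines. After scaling we may assume $\la w,w\ra=\la v,v\ra$. Then $w=Ov$ for some $O\in{\rm O}(A')$ close to the identity. The canonical fields $R$ and $\pi w$ of the corresponding structure span a rational plane in $\ft$, so they generate a compact $2$-torus.
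\end{proof}

\begin{Corollary}
Let $M$ be compact with $b_3(M)=1$, for instance the manifold underlying an even-dimensional compact simple Lie group. Then every non-K\"ahler CYT and SKT structure on $M$ is a $C^\infty$-limit of quasi-regular ones, and its field $IV$ has closed orbits.
\end{Corollary}

\section{CYT and SKT threefolds}

To remove the rationality assumption we have to move the torsion class, and this requires solving the CYT equation. We use the implicit function theorem in the manner of LeBrun and Simanca \cite{LS}. The linearization has a simple form in every dimension.

\begin{Lemma}\label{lin}
Let $(M,I,g)$ be a compact CYT and SKT manifold, and let $a$ be a real $1$-form with $\mathcal L_Va=0$. Along the SKT metrics $F_t=F+t(da)^{1,1}$ we have
\[
\frac{d}{dt}\Big|_0d\sigma_t=-\frac12\,d\big(\Delta^-a\big),\qquad \Delta^-=(\nabla^-)^*\nabla^- .
\]
\end{Lemma}

\begin{proof}
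The metric $F_t$ is defined by the involutive subbundle
\[
L_t=\{Z-i\,\iota_Z(F+t\,da):Z\in T^{1,0}M\}.
\]
Its derivative at $t=0$, as a map $L\to(E\otimes\C)/L$, is $z\mapsto i[a,z]$. Let $S=a^\sharp$, so that $a=\frac12(S^+-S^-)$. Since $L$ is involutive, $i[S^+,z]\equiv-[(IS)^+,z]$ modulo $L$. By \eqref{conn}, $[S^-,z]\equiv-(\nabla^-_{\pi z}S)^-$. Hence
\[
i[a,z]\equiv-\tfrac12[(IS)^+,z]+w(z),\qquad w(z)=\tfrac i2(\nabla^-_{\pi z}S)^- .
\]
The first term is an infinitesimal automorphism of $E$. It changes $d\sigma=0$ by a Lie derivative, so it contributes nothing. We may therefore compute with any family of positive subbundles whose frames satisfy $\dot z_j=w(z_j)$.

Let $c_t$ be a section of $C_-(t)$ with $c_0=Y^-$. From the definition of $\mu$ and \eqref{conn},
\[
\la\dot\mu,Y^-\ra=\tfrac12\sum_jg\Big((\nabla^-_{\bar Z_j}+\dv\bar Z_j)\nabla^-_{Z_j}S+(\nabla^-_{Z_j}+\dv Z_j)\nabla^-_{\bar Z_j}S,\;Y\Big)=-\tfrac12(\Delta^-a)(Y).
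\]
Differentiating $\la\mu_t-2\sigma_t,c_t\ra=0$ gives $\dot\sigma(Y)=\la\dot\mu,Y^-\ra-\la R^+,\dot c\ra$. Write $R^+=z+\bar z$ with $z\in L$. Then
\[
\la R^+,\dot c\ra=-\la w(z)+\overline{w(z)},Y^-\ra=\tfrac12g(\nabla^-_VS,Y),
\]
which vanishes because $\nabla^-_VS=\mathcal L_VS=0$.
\end{proof}

From now on $M$ is compact, $n=3$ and $b_1(M)=0$.

\begin{Lemma}\label{plane}
For a non-K\"ahler CYT and SKT structure on $M$, the space $\fa_+$ is spanned by $V$ and $R$, and $\int dV^\flat\wedge dV^\flat\wedge V^\flat\wedge R^\flat\ne0$.
\end{Lemma}

\begin{proof}
The space $\fa_+$ is $I$-invariant, by the maximality of $T$. For $X,Y\in\fa_+$ we have $H(X,Y,\cdot\,)=-[X,Y]^\flat=0$. So $dV^\flat=\iota_VH$ is a form on the orthogonal complement of $\fa_+$. It has type $(1,1)$, because $\mathcal L_VI=0$. It has trace zero, by \eqref{trace} and $g(R,V)=0$. It is not identically zero, because $V^\flat$ has no zeros and $b_1=0$. Hence the complement has complex rank two, and $dV^\flat$ is anti-self-dual on it. Both claims follow.
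\end{proof}

Let $P\subset\ft$ be a plane and $h$ an inner product on $P$. We say that a $T$-invariant Hermitian structure \emph{has datum $(P,h)$} if $P$ is an $I$-invariant space of $\nabla^+$-parallel fields on which $g$ restricts to $h$. The datum is \emph{rational} if $P$ is rational and $h$ takes rational values on its lattice.

We will use the following criterion. Suppose that $X,IX\in\ft$ and let $Z=X^{1,0}$. The two components of $\mathcal L_ZF=0$ give $\iota_ZH=(\partial-\bar\partial)Z^\flat$. Hence, by \eqref{par},
\begin{equation}\label{crit}
\nabla^+X=0\iff\bar\partial\,\iota_ZF=0 .
\end{equation}
If $a$ is an invariant real $1$-form, then $\iota_Z(da)^{1,1}=-\bar\partial(a(Z))$ and $da(X,IX)=0$. Thus replacing $F$ by $F+(da)^{1,1}$ does not change the datum.

For a plane $P$ acting locally freely, choose an invariant connection form $\eta\colon TM\to P$. Let $\eta^1,\eta^2$ be its components in a basis of $P$, and set
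\[
\Phi(P,h)=\int_Mh(d\eta\wedge d\eta)\wedge\eta^1\wedge\eta^2 .
\]
Basic $5$-forms vanish, so $\int d\beta\wedge\eta^1\wedge\eta^2=0$ for every basic $3$-form $\beta$. Hence $\Phi$ does not depend on $\eta$. A change of basis multiplies it by a non-zero factor.

\begin{Lemma}\label{datum}
If an SKT structure has datum $(P,h)$, then $\Phi(P,h)=0$. If the datum is rational, so is the torsion class.
\end{Lemma}

\begin{proof}
Let $\eta$ be the orthogonal projection. By \eqref{par}, the form $H-h(\eta\wedge d\eta)$ is basic. Since $dH=0$, the first claim follows. If $P$ is rational, then $M$ is a Seifert principal torus bundle over a compact oriented $4$-orbifold $B$. We have $H^1(B,\Q)=0$, and so $H^3(B,\Q)=0$ by duality. In the Leray spectral sequence, $H^3(M)$ is therefore the term $E_\infty^{2,1}$, a subquotient of $H^2(B)\otimes P^*$. The class $[H]$ is represented there by $h(\eta\wedge[d\eta])$. If $h$ is rational, this is $4\pi^2$ times a rational element.
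\end{proof}

\begin{Theorem}\label{three}
Every non-K\"ahler CYT and SKT structure on a compact threefold with $b_1=0$ is a $C^\infty$-limit of quasi-regular CYT and SKT structures with rational torsion class.
\end{Theorem}

\begin{proof}
Fix a large integer $k$ and an open $C^k$-neighbourhood of the given structure. Let $\mathcal U$ be the set of non-K\"ahler CYT and SKT structures in it. By Theorem~\ref{rational}, it suffices to find an element of $\mathcal U$ with rational torsion class.

Choose $(I,g)\in\mathcal U$ whose group of holomorphic isometries has the largest possible rank. Among these, choose one for which $s=\dim\fa_-$ is least. We use the notation of Sections~3 and~4 for this structure. By Lemma~\ref{plane} it has a datum $p_0=(\fa_+,h_0)$, and the linear form $\Phi(\fa_+,\cdot\,)$ is non-zero. Therefore
\[
\mathcal P=\{(P,h):\Phi(P,h)=0\}
\]
is a smooth manifold near $p_0$. If $P$ is rational, then the coefficients of $\Phi(P,\cdot\,)$ in a lattice basis are rational intersection numbers, up to a common factor. Hence rational data are dense in $\mathcal P$ near $p_0$.

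\smallskip\noindent\emph{Step 1: SKT structures with nearby data.}
Let $\mathcal D$ be the orthogonal complement of $\fa_+$ in $TM$. The forms $dV^\flat$ and $dR^\flat$ have type $(1,1)$, so $\mathcal D^{0,1}$ is involutive. For $p=(P,h)\in\mathcal P$ near $p_0$, let $I_p$ be equal to $I$ on $\mathcal D$, and to the $h$-rotation by a right angle on $P$. We choose the orientation continuously, with $I_{p_0}=I$. Since $\mathcal D^{0,1}$ is also $T$-invariant, $I_p$ is integrable.

Let $\eta_p\colon TM\to P$ be the connection form with kernel $\mathcal D$. Its curvature has type $(1,1)$. Let $\omega_p$ be the $P$-basic form which agrees with $F$ on $\mathcal D$, and let $\nu_p$ be the pull-back by $\eta_p$ of the area form of $h$. For a positive invariant function $u$, the Hermitian form $\nu_p+u\omega_p$ has datum $p$, by \eqref{crit}. Its torsion is $h(\eta_p\wedge d\eta_p)-d^c(u\omega_p)$. So it is SKT if and only if
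\begin{equation}\label{u}
dd^c(u\omega_p)=h(d\eta_p\wedge d\eta_p).
\end{equation}
This is a scalar equation. On invariant functions the operator is the restriction of an elliptic one, as we may add to it the squares of a basis of $P$. It has index zero, and the maximum principle for its adjoint shows that the only obstruction to solving \eqref{u} is $\Phi(p)$. Its kernel is spanned by a positive function, by the argument of Gauduchon \cite{Ga}. Hence \eqref{u} has a unique invariant solution $u_p$ with $\int u_p\,m=1$. It depends smoothly on $p$, and $u_{p_0}=1$. We obtain a smooth family of SKT structures $(I_p,F_p)$ with datum $p$, passing through $(I,F)$.

For $K\in\fa_-$, the structure $\exp(\tau B_K)L$ has a datum $p_K(\tau)\in\mathcal P$, by Proposition~\ref{tilt}$(i)$ and Lemma~\ref{datum}. The map $\exp(\tau B_K)$ is the identity on $\mathcal D^+$. So this structure is of the above form with $u=1$, and by uniqueness it is $(I_p,F_p)$ for $p=p_K(\tau)$.

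\smallskip\noindent\emph{Step 2: solving the CYT equation.}
Let $\mathcal X^{l}$ be the space of invariant divergence-free $1$-forms of class $C^{l,1/2}$, and let ${\rm pr}$ be the $L^2(m)$-projection onto divergence-free forms. For small $a\in\mathcal X^{k+2}$, consider the SKT structure $(I_p,F_p+(da)^{1,1})$. It has datum $p$. Its form $d\sigma$ is exact, because the real first Chern class vanishes. As $b_1=0$, this form has a unique primitive $\Psi(p,a)\in\mathcal X^k$.

The map $\Psi$ is smooth, and its zeros are CYT. By Lemma~\ref{lin},
\[
\partial_a\Psi(p_0,0)=-\tfrac12\,{\rm pr}\,\Delta^- .
\]
In particular the system $d\sigma=0$, $\dv a^\sharp=0$ has injective symbol near $(p_0,0)$, and its solutions there are smooth. The operator ${\rm pr}\,\Delta^-$ is symmetric and is a compact perturbation of the weighted Hodge Laplacian, so it is Fredholm of index zero. Its kernel consists of the invariant $\nabla^-$-parallel forms. By the maximality of $T$, this kernel is $\fa_-^\flat$, and the image is its orthogonal complement. By Proposition~\ref{tilt}$(iii)$ and Step~1,
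\[
\partial_p\Psi(p_0,0)\big(\dot p_K(0)\big)=-K^\flat,\qquad K\in\fa_- .
\]
We apply the implicit function theorem with $a\perp\fa_-^\flat$. It gives a submanifold $\mathcal N\subset\mathcal P$ through $p_0$, and a smooth family of $T$-invariant structures $(I_p,g_p)\in\mathcal U$ with datum $p\in\mathcal N$. Moreover $K\mapsto\dot p_K(0)$ is injective, and
\begin{equation}\label{trans}
T_{p_0}\mathcal P=T_{p_0}\mathcal N\oplus\{\dot p_K(0):K\in\fa_-\}.
\end{equation}

\smallskip\noindent\emph{Step 3: finding a rational class.}
The manifold $\mathcal N$ need not contain rational data. However, we can leave it in the missing directions without changing the torsion class.

By the choice of $(I,g)$, the torus $T$ is maximal for each $(I_p,g_p)$, and the corresponding space $\fa_-(p)$ has dimension at least $s$. It has dimension at most $s$ near $p_0$, by semicontinuity. So there are linear isomorphisms $\fa_-\to\fa_-(p)$, $K\mapsto K_p$, which depend smoothly on $p$ and are the identity at $p_0$. Choose also a vector $Y_p$ in the plane of $p$, smoothly in $p$, with $Y_{p_0}=R$.

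Define $B_{p,K}$ by \eqref{boost} for the structure $(I_p,g_p)$, with $Y_p^+$ and $K_p^-$ in place of $r$ and $K^-$. By Proposition~\ref{tilt}$(i)$, the map $\exp B_{p,K}$ transforms $(I_p,g_p)$ into an SKT structure with the same torsion class. Let $\Theta(p,K)\in\mathcal P$ be its datum. Then $\Theta\colon\mathcal N\times\fa_-\to\mathcal P$ is smooth near $(p_0,0)$, and
\[
\Theta(p,0)=p,\qquad \Theta(p_0,\tau K)=p_K(\tau).
\]
By \eqref{trans}, it is a local diffeomorphism at $(p_0,0)$. Hence $\Theta(p,K)$ is rational for some $(p,K)$ near $(p_0,0)$. By Lemma~\ref{datum}, the structure $(I_p,g_p)\in\mathcal U$ has rational torsion class.
\end{proof}

\begin{Corollary}
Let $(M,I,g)$ be a compact non-K\"ahler CYT and SKT threefold. Suppose that $b_1(M)=0$, or that the torsion class is rational. Then $(M,I)$ has arbitrarily small deformations which carry CYT and SKT metrics and are Seifert elliptic bundles over projective orbifold surfaces.
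\end{Corollary}

\begin{proof}
Apply Theorem~\ref{three} or Theorem~\ref{rational}. The quotient of a quasi-regular threefold is a K\"ahler orbifold of positive scalar curvature \cite{ABLS,ALL}. It has no non-zero holomorphic $2$-forms, so it has a rational K\"ahler class, and it is projective by Baily's theorem \cite{Ba}.
\end{proof}

\end{document}
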